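\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{CPP}{Schmidt's Problem}
\newtheorem*{main}{Main Theorem}
\newtheorem*{kur}{Kuratowski's Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\bb}{\boldsymbol{b}}
\newcommand{\bc}{\boldsymbol{c}}
\newcommand{\two}{\mathbf{2}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\nm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\Con}{Con}
\DeclareMathOperator{\Conc}{Con_c}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[A short solution of Schmidt's problem]{A short solution of Schmidt's
problem on congruence-permutable algebras}
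\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
R\r{u}\v{z}i\v{c}ka, T\r{u}ma, and Wehrung proved that if $F$ is a free
lattice on at least $\aleph_2$ generators in a non-distributive variety,
then no algebra with almost permutable congruences has congruence lattice
isomorphic to $\Con F$. We give a one-page proof, which evaluates the
generators of $F$ in a five-element lattice. It needs no uniform
refinement property and no computation of a congruence lattice.

We also give a self-contained proof of the other half of their theorem,
that groups and modules represent all distributive algebraic lattices with
at most $\aleph_1$ compact elements. One construction serves for both.
\end{abstract}

\maketitle

\section*{Introduction}

Groups, rings, and modules have permutable congruences. Hence a negative
answer to the following question, which goes back to
\cite[Problem~3]{Schm}, restricts at once the possible lattices of normal
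subgroups, of ideals, and of submodules.

\begin{CPP}
Do all distributive algebraic lattices occur as congruence lattices of
congruence-permutable algebras?
\end{CPP}

P.~R\r{u}\v{z}i\v{c}ka, J.~T\r{u}ma, and F.~Wehrung \cite{RTW} answered
the question and found the exact cardinality at which representation fails.

\begin{main}[\cite{RTW}]\hfill
\begin{enumerate}
\item[(A)] Let $F$ be a free lattice, or a free bounded lattice, on at
least $\aleph_2$ generators in a non-distributive variety of lattices.
Then $\Con F\not\cong\Con A$ for each algebra $A$ with almost permutable
congruences.
\item[(B)] A distributive algebraic lattice with at most $\aleph_1$ compact
elements can be represented both by the normal subgroups of a locally
finite group and by the submodules of a right module.
\end{enumerate}
\end{main}

The purpose of this paper is to simplify the proof. Part~(A), which
solves Schmidt's Problem, takes up Section~\ref{S:Free}. Part~(B) is
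proved independently in Sections~\ref{S:Norms} and~\ref{S:Repr}. The
further results of \cite{RTW}, on representation by $\ell$-groups and on
lifting of diagrams, are not treated here.

The proof of (A) in \cite{RTW} descends from the work of Plo\v{s}\v{c}ica,
T\r{u}ma, and Wehrung \cite{PTW} on congruence splitting lattices, and
from its extension in \cite{TuWe} to lattices with almost permutable
congruences. It introduces an infinitary refinement property,
$\mathrm{WURP}^=$, and derives it from almost permutability. It then
refutes that property in a lattice freely generated by chains, through
computations with the congruences of an auxiliary eighteen-element
lattice. Finally it transfers the failure to~$F$ along a weakly
distributive homomorphism. Two changes make these stages unnecessary.
\begin{itemize}
\item[(1)] We follow a single pair of elements of $A$, and work in $F$
itself.
\item[(2)] We never compute the image of a congruence. We only ask whether
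it lies in the kernel of a given homomorphism. For homomorphisms into
$\two$ or $\two^2$, the answer that we need is visible on the generators.
\end{itemize}
The remaining ingredients are borrowed. The congruences $\ba_i$, $\bb_i$
and the three pairs in $M_3$ or $N_5$ used below come from \cite{PTW}. The
intermediate points $z_i$ and the inequalities~\eqref{Eq:ab} come from
\cite{RTW}. Kuratowski's Theorem was brought into the subject by Wehrung
\cite{We98}. Viewing a congruence through the homomorphisms that collapse
it is in the spirit of Plo\v{s}\v{c}ica's topological approach \cite{Plos}.

In \cite{RTW}, the module case of (B) is deduced from Wehrung's
representation theorem for von~Neumann regular rings \cite{We00}. The group
case is outlined along the lines of \cite{GLW}: one writes the semilattice
$S$ of compact elements as a direct limit of finite Boolean semilattices,
and lifts this diagram over a ladder (see also \cite[Section~4]{We12}). We
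keep the ladder and the coordinatewise amalgamation of that method.
However, our finite objects carry a norm with values in $S$ itself,
somewhat like Dobbertin's measures on Boolean algebras \cite{Dobb}. There
is then no diagram to lift, and for modules linear algebra over $\FF_2$
replaces the theorem on regular rings.

\section*{Basic concepts}

We write $\Con A$ for the congruence lattice of an algebra $A$, $\Conc A$
for its join-semilattice of compact elements, and $\Theta(x,y)$ for the
congruence generated by the pair $(x,y)$. The congruences of $A$ are
\emph{almost permutable} if $\ba\vee\bb=(\ba\circ\bb)\cup(\bb\circ\ba)$
for all $\ba,\bb\in\Con A$. The chain $\{0,1\}$ is denoted by $\two$.

Let $S$ be a join-semilattice with zero. A \emph{distance} (cf.\
\cite{Jons}) is a symmetric map $\delta\colon X\times X\to S$ that vanishes
on the diagonal and satisfies the triangle inequality
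$\delta(x,y)\leq\delta(x,z)\vee\delta(z,y)$. In the terminology of
\cite{RTW}, it is a \emph{V-distance of type~$3/2$} if, whenever
$\delta(x,y)\leq\ba\vee\bb$, some $z\in X$ satisfies
\[
 \bigl(\delta(x,z)\leq\ba\text{ and }\delta(z,y)\leq\bb\bigr)
 \quad\text{or}\quad
 \bigl(\delta(y,z)\leq\ba\text{ and }\delta(z,x)\leq\bb\bigr).
\]
If $A$ has almost permutable congruences, then
$\Theta\colon A\times A\to\Conc A$ is such a distance, and its range
join-generates $\Conc A$.

We use three textbook facts \cite{GLT}. Congruence lattices of lattices are
distributive. A non-distributive variety of lattices contains $M_3$ or
$N_5$. If $s\leq a\vee b$ are compact elements of a distributive algebraic
lattice, with $a$ and $b$ compact, then $s=a'\vee b'$ for some compact
$a'\leq a$ and $b'\leq b$. We also need one case of a result of \cite{Kura}.

\begin{kur}
Let $|I|\geq\aleph_2$, and let $\Phi$ assign a finite subset of $I$ to each
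two-element subset of $I$. Then there are distinct $i,j,k\in I$ with
$i\notin\Phi\{j,k\}$, $j\notin\Phi\{i,k\}$, and $k\notin\Phi\{i,j\}$.
\end{kur}

\begin{proof}
Take disjoint $I_0,I_1\subseteq I$ of sizes $\aleph_0$ and $\aleph_1$.
Choose $k$ outside $I_0\cup I_1$ and all $\Phi\{a,b\}$ with $a\in I_0$,
$b\in I_1$. Then choose $j\in I_1$ outside all $\Phi\{a,k\}$ with
$a\in I_0$, and finally $i\in I_0$ outside $\Phi\{j,k\}$.
\end{proof}

\section{Non-representability of $\Con F$, for $F$ a free lattice}
\label{S:Free}

Let $F$ be free, or free bounded, on at least $\aleph_2$ generators in a
non-distributive variety $\cV$. Let $M=\{0,p,q,r,1\}$ be a copy of $M_3$ or
$N_5$ in $\cV$, labeled so that $q$ is a complement of both $p$ and $r$,
and $r\not\leq p$.

A \emph{valuation} is a homomorphism $f\colon F\to M$, preserving the
bounds if $F$ is free bounded. Its values on the generators can be
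prescribed freely. We say that $f$ \emph{kills} a congruence $\bc$ if
$\bc\subseteq\ker f$. A compact congruence $\bc$ is generated by finitely
many pairs of terms. So we may fix a finite set of generators, the
\emph{support} of $\bc$, such that \emph{whether $f$ kills $\bc$ depends
only on the values of $f$ on the support of $\bc$}.

\begin{theorem}\label{T:Free}
No V-distance $\delta\colon X\times X\to\Conc F$ of type~$3/2$ has a range
that join-generates $\Conc F$.
\end{theorem}

\begin{proof}
Suppose that $\delta$ is one. Pick distinct generators $u$, $v$, $s_i$,
$t_i$ ($i<\omega_2$), and set
\[
 \ba_i=\Theta(u,s_i)\vee\Theta(t_i,v),\qquad \bb_i=\Theta(s_i,t_i).
\]
Each valuation below sends $v$ to $1$ and every unmentioned generator,
including $u$, to $0$. Thus it kills $\ba_i$ if it sends $(s_i,t_i)$ to
$(0,1)$, and it kills $\bb_i$ if it identifies $s_i$ and $t_i$.

Let $h_0$ be the valuation sending all generators other than $v$ to $0$.
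It does not kill $\Theta(u,v)$, which is a join of values of $\delta$. So
there are $x,y\in X$ such that $\delta(x,y)\subseteq\Theta(u,v)$ and $h_0$
does not kill $\delta(x,y)$.

Since $\delta(x,y)\subseteq\ba_i\vee\bb_i$, each $i$ satisfies one of the
two alternatives in the definition of type~$3/2$. After exchanging $x$ and
$y$ if necessary, we get a set $I$ of $\aleph_2$ indices and points $z_i$
with
\[
 \delta(x,z_i)\subseteq\ba_i\quad\text{and}\quad
 \delta(z_i,y)\subseteq\bb_i\qquad(i\in I).
\]
Discarding finitely many indices, we may assume that no $t_i$ with $i\in I$
is in the support of $\delta(x,y)$. The triangle inequalities through $x$
and through $y$ give
\begin{equation}\label{Eq:ab}
 \delta(z_i,z_j)\subseteq(\ba_i\vee\ba_j)\cap(\bb_i\vee\bb_j)
 \qquad(i,j\in I).
\end{equation}

Let $\Phi\{i,j\}$ consist of those $k\in I$ for which $s_k$ or $t_k$ is in
the support of $\delta(z_i,z_j)$. Kuratowski's Theorem yields three
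indices, which we rename $1$, $2$, $3$. Define a valuation $f$ by
\[
 (s_1,t_1)\mapsto(0,p),\qquad(s_2,t_2)\mapsto(q,1),\qquad
 (s_3,t_3)\mapsto(0,r),
\]
and let $f_k$ be obtained from $f$ by resetting $(s_k,t_k)$ to $(0,0)$. By
the choice of the indices, whenever $\{i,j,k\}=\{1,2,3\}$,
\begin{equation}\label{Eq:reset}
 f\text{ kills }\delta(z_i,z_j)\iff f_k\text{ kills }\delta(z_i,z_j).
\end{equation}

The valuation $f_3$ takes its values in $\{0,p,q,1\}\cong\two^2$. One of
its two coordinates ($p\mapsto1$, $q\mapsto0$) kills $\ba_1\vee\ba_2$. The
other ($p\mapsto0$, $q\mapsto1$) kills $\bb_1\vee\bb_2$. By~\eqref{Eq:ab},
both coordinates kill $\delta(z_1,z_2)$, hence so does $f_3$. In the same
way, with $r$ in place of $p$, the valuation $f_1$ kills
$\delta(z_2,z_3)$. By~\eqref{Eq:reset}, $f$ kills both these congruences.
Therefore $f$ kills $\delta(z_1,z_3)$, and by~\eqref{Eq:reset} so does
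$f_2$.

Now $f_2$ takes its values in the chain or square $\{0,p,r,1\}$. Compose it
with the homomorphism onto $\two$ given by $p\mapsto0$, $r\mapsto1$. The
resulting valuation $h$ sends $v$ and $t_3$ to $1$, and all other
generators to $0$. It kills $\ba_3$, $\delta(z_3,z_1)$, and $\bb_1$, so it
kills
\[
 \delta(x,y)\subseteq\delta(x,z_3)\vee\delta(z_3,z_1)\vee\delta(z_1,y).
\]
But $h$ and $h_0$ agree on the support of $\delta(x,y)$. Hence $h_0$ kills
$\delta(x,y)$, a contradiction.
\end{proof}

Part~(A) of the Main Theorem is the case $L=F$ of the following.

\begin{corollary}\label{C:Free}
Let $L$ be a lattice with a surjective homomorphism $\pi\colon L\to F$.
Then $\Conc L$ is not join-generated by the range of a V-distance of
type~$3/2$. Consequently, $\Con L\not\cong\Con A$ whenever $A$ has almost
permutable congruences, in particular when $A$ is a group, a ring, a
module, or an $\ell$-group.
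\end{corollary}

\begin{proof}
Say that a valuation $f$ kills $\bc\in\Conc L$ if
$\bc\subseteq\ker(f\circ\pi)$. This again depends on the values of $f$ at
finitely many generators. So the proof above applies unchanged, once
$\ba_i$, $\bb_i$, and $\Theta(u,v)$ are formed from fixed preimages of the
generators. For the second assertion, an isomorphism $\Con A\cong\Con L$
would turn $\Theta\colon A\times A\to\Conc A$ into a distance of the
forbidden kind.
\end{proof}

If $F$ has exactly $\aleph_2$ generators, then $|F|=\aleph_2$, and
valuations show that the $\Theta(u,s_i)$ are distinct. Thus $\Con F$ is a
distributive algebraic lattice with exactly $\aleph_2$ compact elements,
and Schmidt's Problem has a negative answer.

\begin{remark}
The same argument refutes $\mathrm{WURP}^=$ at $\Theta(u,v)$. That
property would provide, on a set of $\aleph_2$ indices, compact congruences
$\bc_{i,j}$ satisfying~\eqref{Eq:ab} and the triangle inequality in place
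of $\delta(z_i,z_j)$, with
$\Theta(u,v)\subseteq\ba_j\vee\bb_i\vee\bc_{i,j}$. Define $\Phi\{i,j\}$
from the supports of both $\bc_{i,j}$ and $\bc_{j,i}$. Then $h$ kills
$\ba_3\vee\bb_1\vee\bc_{1,3}$, although $h(u)\neq h(v)$. All the valuations
used send each $s_i$ below $t_i$. Hence the argument also applies, with
$u=0$ and $v=1$, to the bounded lattice freely generated in $\cV$ by chains
$s_i<t_i$, which gives \cite[Theorem~3.6]{RTW}.
\end{remark}

\section{Amalgamation of normed groups and vector spaces}\label{S:Norms}

Fix a distributive algebraic lattice $D$, and let $S$ be its semilattice of
compact elements. We begin with a weak form of Pudl\'ak's Lemma \cite{Pudl}.

\begin{lemma}\label{L:Primes}
For each finite $E\subseteq S$ there is a finite
$P\subseteq S\setminus\{0\}$ such that
\begin{enumerate}
\item[(a)] every member of $E$ is a join of members of $P$;
\item[(b)] if $p\in P$ is below a join of members of $E$, then it is below
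one of them.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $E$ is closed under finite joins. Call a nonzero
$p\in S$ \emph{prime} if it has the property in~(b). It suffices to show
that every $s\in S$ is a finite join of primes. We use induction on the
number of members of $E$ not above $s$. If $s$ is neither zero nor prime,
then $s\leq e\vee e'$ for some $e,e'\in E$, neither of them above $s$.
Write $s=a\vee a'$ with $a\leq e$ and $a'\leq e'$. The induction hypothesis
applies to both $a$ and $a'$.
\end{proof}

\begin{definition}
A \emph{norm} on a group $G$ is a map $g\mapsto\nm{g}$ from $G$ to $S$ such
that $\nm{g}=0$ exactly when $g=1$, and
\[
 \nm{gh^{-1}}\leq\nm{g}\vee\nm{h},\qquad\nm{hgh^{-1}}=\nm{g}.
\]
An \emph{isometry} is a norm-preserving homomorphism; it is necessarily
injective. A \emph{space} is a vector space over $\FF_2$, regarded as a
group. A \emph{contraction} of a normed space is an endomorphism $T$,
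written on the right, with $\nm{gT}\leq\nm{g}$ for all $g$.
\end{definition}

For finite $P\subseteq S\setminus\{0\}$, a product $\prod_{p\in P}H_p$ is
normed by $\nm{g}=\bigvee\supp g$, where $\supp g$ is the set of all $p$ at
which $g$ has a nontrivial component. In a product of spaces, every
endomorphism that acts coordinatewise is a contraction.

\begin{lemma}\label{L:Amalg}
Let $G_1$ and $G_2$ be finite normed groups \textup(resp., spaces\textup)
with a common normed subgroup $G_0$, and let $s\in S$. There are a finite
normed group \textup(resp., space\textup) $H$ and isometries $G_1\to H$,
$G_2\to H$ that agree on $G_0$ and have the following properties.
\begin{enumerate}
\item[(i)] Some element of $H$ has norm $s$.
\item[(ii)] If $g,h_1,\dots,h_n\in G_1\cup G_2$ and
$\nm{g}\leq\bigvee_t\nm{h_t}$, then $g$ lies in the normal subgroup of $H$
generated by the $h_t$ \textup(resp., $g=\sum_th_tT_t$ for some
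contractions $T_t$ of $H$\textup).
\item[(iii)] For spaces, every contraction of $G_1$ or of $G_2$ extends to
a contraction of~$H$. Contractions of $G_1$ and of $G_2$ that restrict to
the same endomorphism of $G_0$ have a common extension.
\end{enumerate}
For groups, $H$ is a product of alternating groups of degree at least $5$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{L:Primes} to the set consisting of $s$ and the norms of
all elements of $G_1$ and $G_2$. For $p\in P$ and $i\in\{0,1,2\}$, the set
$\{g\in G_i\mid p\not\leq\nm{g}\}$ is a normal subgroup, by~(b). Let
$G_i^p$ be the quotient by it. Then $G_0^p$ embeds naturally in $G_1^p$ and
in $G_2^p$. We amalgamate these two over $G_0^p$ in a finite group $H_p$,
as follows.

For spaces, let $H_p$ be a nonzero finite space containing $G_1^p$ and
$G_2^p$ with intersection $G_0^p$. For groups, we use the classical
argument (cf.\ \cite{Neum}). Let each of $G_1^p$ and $G_2^p$ act freely on
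a set of $|G_1^p|\cdot|G_2^p|$ points. The two actions of $G_0^p$ are free
and of the same degree, so we can identify the sets in such a way that
these actions coincide. On six copies of this set all the permutations
become even. Let $H_p$ be the alternating group on their disjoint union.

Put $H=\prod_{p\in P}H_p$. The natural maps $G_1\to H$ and $G_2\to H$ agree
on $G_0$, and the image of any $g\in G_1\cup G_2$ satisfies
\begin{equation}\label{Eq:supp}
 \supp g=\{p\in P\mid p\leq\nm{g}\}.
\end{equation}
By~(a), these maps are isometries, and (i) holds since no $H_p$ is trivial.

For (ii), it follows from~(b) and~\eqref{Eq:supp} that each $p\in\supp g$
belongs to some $\supp h_t$. For groups, some commutator of $h_t$ with an
element of $H_p$ is then a nontrivial element of $H_p$. As $H_p$ is simple,
it is contained in the normal closure of $h_t$, and the claim follows. For
spaces, assign each $p\in\supp g$ to one such $t$. Let $T_t$ act
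coordinatewise, sending $(h_t)_p$ to $g_p$ at each $p$ assigned to $t$, and
vanishing at the other coordinates.

For (iii), a contraction of $G_i$ preserves $\{g\mid p\not\leq\nm{g}\}$, so
it induces an endomorphism of $G_i^p$. If two contractions are given as in
the statement, the induced maps agree on $G_1^p\cap G_2^p=G_0^p$, so they
combine to a linear map on $G_1^p+G_2^p$. In either case, extend linearly
to $H_p$ and take the product over $p$.
\end{proof}

\section{Normal subgroup lattices and submodule lattices with at most
$\aleph_1$ compact elements}\label{S:Repr}

We iterate Lemma~\ref{L:Amalg} along one of Ditor's ladders \cite{Dito},
whose construction we recall.

\begin{lemma}\label{L:Ladder}
There is an upward directed meet-semilattice $\Lambda$ with zero, of
cardinality $\aleph_1$, in which all principal ideals are finite and the
following holds: for each $k\neq0$ there are $i,j<k$, possibly equal, such
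that every $l<k$ satisfies $l\leq i$ or $l\leq j$.
\end{lemma}

\begin{proof}
Start from $\{0\}$. Given a countable poset with these properties, choose a
cofinal sequence $a_0\leq a_1\leq\cdots$. Adjoin a chain $b_0<b_1<\cdots$,
placing an old element $x$ below $b_n$ exactly when $x\leq a_n$. Then
$x\wedge b_n=x\wedge a_n$, and everything strictly below $b_n$ is below
$a_n$ or $b_{n-1}$ (below $a_0$, if $n=0$). The old poset is a lower subset
of the new one. Repeat $\omega_1$ times, taking unions at limit stages.
\end{proof}

The next result is Part~(B) of the Main Theorem.

\begin{theorem}\label{T:Repr}
If $|S|\leq\aleph_1$, then $D$ is isomorphic to
\begin{enumerate}
\item[(1)] the normal subgroup lattice of a locally finite group, which is
a direct limit of finite products of alternating groups of degree at
least~$5$;
\item[(2)] the submodule lattice of a right module.
\end{enumerate}
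\end{theorem}

\begin{proof}
We work with groups for (1) and with spaces for (2). Write
$S=\{s_k\mid k\in\Lambda\setminus\{0\}\}$. We construct a direct system
$(G_k\mid k\in\Lambda)$ of finite normed objects and isometries, by
induction on $k$, starting with a trivial $G_0$.

For $k\neq0$, fix $i$ and $j$ as in Lemma~\ref{L:Ladder}. Let $G_k$ be the
amalgam of $G_i$ and $G_j$ over $G_{i\wedge j}$ given by
Lemma~\ref{L:Amalg} with $s=s_k$. For $l<k$, map $G_l$ to $G_k$ through
$G_i$ or through $G_j$. If both routes are available, then
$l\leq i\wedge j$, so they agree. Let $G$ be the direct limit, with the
induced norm, and identify each $G_k$ with its image in $G$.

In case (2), let $R$ be the ring of all contractions of $G$, so that $G$ is
a right $R$-module. We claim that \emph{every contraction $T_l$ of any
$G_l$ extends to a member of~$R$}. We define compatible contractions $T_k$
of $G_k$, for $k\geq l$, by induction. Let $k>l$, with $i$ and $j$ as
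above. If only one of $i$, $j$ is above $l$, extend its contraction to
$G_k$. If both are, then $l\leq i\wedge j$, so $T_i$ and $T_j$ both extend
$T_{i\wedge j}$, and we take a common extension. Both steps are allowed by
Lemma~\ref{L:Amalg}(iii). As $\Lambda$ is directed, the union of the $T_k$
is the required contraction of $G$.

For $d\in D$, the set $G(d)=\{g\in G\mid\nm{g}\leq d\}$ is a normal
subgroup (resp., a submodule). Every compact element is a norm, by
Lemma~\ref{L:Amalg}(i), so $d\mapsto G(d)$ is an order-embedding.

To see that it is onto, let $N$ be a normal subgroup (resp., a submodule),
and put $d=\bigvee\{\nm{h}\mid h\in N\}$. Clearly $N\subseteq G(d)$. Let
$g\in G(d)$. By compactness, $\nm{g}\leq\bigvee_t\nm{h_t}$ for some
$h_1,\dots,h_n\in N$. These elements and $g$ lie in some $G_l$. Choose
$k>l$, which is possible since $\Lambda$ is infinite and directed with
finite principal ideals. Lemma~\ref{L:Amalg}(ii), applied at stage $k$ and
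combined in case (2) with the claim, gives $g\in N$. Hence $N=G(d)$.
\end{proof}

\end{document}
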